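\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\def\ep{\varepsilon}

\title{Ghosts and the Critical Dimension of the Coon Amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1969 D.D.~Coon proposed a $q$-analogue of the Veneziano amplitude. For massless
particles in $D$ dimensions its residue at the pole $s=(1-q^n)/(1-q)$ is a multiple of
\[
\prod_{j=1}^{n-1}\left(x-1+2\,\frac{q^{-j}-1}{1-q^n}\right)
=\sum_{\ell=0}^{n-1}a_{n,\ell}\,C_\ell^{(D-3)/2}(x),
\]
and a negative coefficient $a_{n,\ell}$ is called a ghost. We prove that in every
dimension the masses and spins of the ghosts are bounded independently of $q$. We deduce
that the largest ghost-free dimension tends to $10$ as $q\to1$, as had been predicted
numerically, and that for all $q<1$ close enough to $1$ the ghost-free integer dimensions
$D\ge4$ are exactly those with $D\le9$.

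At the other end of the nontrivial range, for $q$ slightly larger than $2/3$, we show that
there are no ghosts if and only if
\[
\int_{-1}^1\left(x+\frac2q-3\right)\prod_{j=2}^\infty\left(1+\frac{x}{2q^{-j}-3}\right)
(1-x^2)^{(D-4)/2}\,dx\ge0 .
\]
\end{abstract}

\section{Introduction}
The Coon amplitude [6] for massless particles, normalized as in [4], is
\[
A(s,t)=q^{\alpha(s)\alpha(t)-\alpha(s)-\alpha(t)}\,
\frac{\Gamma_q(-\alpha(s))\,\Gamma_q(-\alpha(t))}{\Gamma_q(1-\alpha(s)-\alpha(t))},
\qquad q^{\alpha(s)}=1-(1-q)s,
\tag{1.1}
\]
where $0<q<1$. Its massive poles lie at $s=[n]=(1-q^n)/(1-q)$, $n=1,2,\ldots$. With
$t=[n](x-1)/2$ and the usual sign convention, the residue is a positive multiple of
\[
R_n(x)=\prod_{j=1}^{n-1}(x+c_j),\qquad c_j=2\,\frac{q^{-j}-1}{1-q^n}-1,
\tag{1.2}
\]
see [4, (2.20)]. In $D$ space-time dimensions it is expanded in Gegenbauer polynomials,
\[
R_n(x)=\sum_{\ell=0}^{n-1}a_{n,\ell}\,C^\nu_\ell(x),\qquad \nu=\frac{D-3}2,
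\tag{1.3}
\]
and a negative $a_{n,\ell}$ is a \emph{ghost} of spin $\ell$ and squared mass $[n]$. We
allow any real $D>3$, and call a polynomial \emph{$\nu$-positive} if its coefficients in
the basis $C^\nu_\ell$ are nonnegative. This property persists when $\nu$ is decreased.
The \emph{critical dimension} $D(q)$ is the supremum of the $D$ for which every $R_n$ is
$\nu$-positive. Only the poles concern us here; for the branch cut of (1.1) see Jepsen [11].

As $q\to1$, $R_n$ tends to the residue of the open superstring amplitude,
\[
V_n(x)=\prod_{j=1}^{n-1}(x+y_j),\qquad y_j=\frac{2j}n-1,
\tag{1.4}
\]
and it is known that
\[
V_n \text{ is $\nu$-positive for all $n$ when } D=10 .
\tag{1.5}
\]
This is a consequence of the no-ghost theorem of Goddard and Thorn [9]. Arkani-Hamed,
Eberhardt, Huang and Mizera [1] proved positivity directly for $D\le6$ and found the
asymptotics for fixed $\ell$ and for fixed $n-\ell$. A direct proof of (1.5) is due to
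Mansfield [13].

For $q<1$ there is no known string theory to appeal to. Figueroa and Tourkine [7] observed
that there are no ghosts in any dimension when $q\le2/3$, since then all $c_j$ are
positive. For $q>2/3$ they found a critical curve numerically, and it appeared to end at
$D=10$. Geiser and Lindwasser [8] examined the lowest levels, and Chakravarty, Maity and
Mishra [5] treated the highest spin for $D=4$. Wang [16] gave numerical evidence that the
spin zero coefficients decide the matter.

The closest work to ours is that of Bhardwaj, De, Spradlin and Volovich [4], who describe
an analytic treatment of all $(q,D)$ as an outstanding problem. They proved that
$a_{n,n-1}$ and $a_{n,n-2}$ are always positive, and that $a_{3,0}$ is negative in a region
reaching down to $D=8.267\ldots$. They also noted that the behaviour for large $n$ depends
on the order of the limits $n\to\infty$ and $q\to1$, and studied it to first order in
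$1-q$. None of these papers controls all levels and spins at any $q$ between $2/3$ and $1$.

Our main purpose is to settle this double limit. In section 2 we show that, in every
dimension,
\[
a_{n,\ell}\ge0\qquad\text{if}\quad \ell\ge\frac{[n]}2\sum_{j=1}^{n-1}\frac{q^j}{[j]} .
\tag{1.6}
\]
In sections 3--5 we prove that for every $D>3$ there is a number $s_0(D)$, independent of
$q$, such that
\[
a_{n,\ell}\ge0\qquad\text{for all $0<q<1$, all $\ell$, and all $n$ with } [n]\ge s_0(D).
\tag{1.7}
\]
By (1.6) and (1.7), a ghost has squared mass less than $s_0(D)$ and spin less than
$s_0(D)^2/2$, whatever the value of $q$. Two features make (1.7) delicate. The number of
positive zeros of $R_n$ is unbounded, and half of the coefficients vanish at $q=1$, so that
for $q$ very near $1$ two saddle points almost cancel. The proof rests on the fact that the
logarithmic potential of the smoothed distribution of zeros has a derivative with
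nonnegative Taylor coefficients.

In section 6 we combine (1.7) with (1.5) to obtain
\[
\lim_{q\to1^-}D(q)=10,\qquad D(q)<10\quad\text{for $q$ near } 1 .
\tag{1.8}
\]
In particular there is a $q_0<1$ such that, for $q_0<q<1$ and integers $D\ge4$,
\[
a_{n,\ell}\ge0\ \text{ for all $n$ and $\ell$}\quad\Longleftrightarrow\quad D\le9 .
\tag{1.9}
\]
The normalization of [7] has $(x+c_n)R_n(x)$ in place of $R_n(x)$, and (1.7)--(1.9) hold
for it as well.

The other end of the critical curve is easier. In section 7 we find a $q_1>2/3$ such that,
for $2/3<q<q_1$, there are no ghosts in dimension $D$ if and only if
\[
\int_{-1}^1\left(x+\frac2q-3\right)\prod_{j=2}^\infty\left(1+\frac{x}{2q^{-j}-3}\right)
(1-x^2)^{(D-4)/2}\,dx\ge0 .
\tag{1.10}
\]

These results fall short of the whole problem posed in [4]. We do not compute $s_0$, $q_0$
or $q_1$, and we do not determine $D(q)$ in the middle of the range. In particular we have
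not been able to decide whether $D=8$ is free of ghosts for every $q$.

\section{Representation of $a_{n,\ell}$ and proof of (1.6)}
Gegenbauer's connection formula [3, Lecture 7] is
\[
C^\mu_k(x)=\sum_{0\le j\le k/2}
\frac{(\mu-\nu)_j\,(\mu)_{k-j}\,(\nu+k-2j)}{j!\,(\nu)_{k-j+1}}\;C^\nu_{k-2j}(x).
\tag{2.1}
\]
Thus, if $0<\nu<\mu$, a $\mu$-positive polynomial of exact degree $k$ is $\nu$-positive,
and its coefficients of $C^\nu_k,C^\nu_{k-2},\ldots$ are strictly positive. Since
$(C^\nu_k)'=2\nu C^{\nu+1}_{k-1}$, the derivative of a $\nu$-positive polynomial is
$(\nu+1)$-positive. By the three-term recurrence, multiplication by $x$ preserves
$\nu$-positivity. In particular $x^k$ is $\nu$-positive.

From now on we usually write $R$ for $R_n$. For $X\ge1$ put
\[
p_j=\frac X{X+c_j}>0,\qquad S(X)=\sum_{j=1}^{n-1}p_j,\qquad\text{so that}\quad
\frac{R(Xz)}{R(X)}=\prod_{j=1}^{n-1}(1-p_j+p_jz).
\tag{2.2}
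\]
We claim that the coefficient of $z^k$ in this product is nonnegative if $k\ge S=S(X)$.
Following Hoeffding [10], minimize it over all $p_j\ge0$ with sum $S$, and choose a
minimizer with as few nonzero $p_j$ as possible. Suppose that two nonzero coordinates
$p_i,p_j$ differ. When their sum is fixed, the coefficient is an affine function of
$p_ip_j$, and $p_ip_j$ can be both increased and decreased. This function is therefore
constant, and we can make $p_i=0$, a contradiction. So the minimizer has $m$ nonzero
coordinates, all equal to $S/m$. The minimum is $0$ if $m<k$, and otherwise it is
$\binom mk(S/m)^k(1-S/m)^{m-k}\ge0$.

Only the powers $x^k$ with $k\ge\ell$ contribute to $a_{n,\ell}$. Hence
\[
a_{n,\ell}\ge0\qquad\text{if}\quad\ell\ge S(X)\text{ for some }X\ge1,
\tag{2.3}
\]
and $X=1$ gives (1.6).

Now let $\nu$ be a positive integer. By [15, (4.9.22)],
$(\sin\theta)^{2\nu-1}C^\nu_\ell(\cos\theta)$ is a positive multiple of
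\[
\sum_{j=0}^{\nu-1}\frac{(1-\nu)_j(\ell+1)_j}{j!\,(\ell+\nu+1)_j}\,\sin(\ell+2j+1)\theta .
\]
Multiply by $R(\cos\theta)\sin\theta$, integrate over $(0,\pi)$, and shift the contour to
$w=\rho+i\theta$. We find that $a_{n,\ell}$ is a positive multiple of
$\int_{-\pi}^\pi R(\cosh w)e^{-\ell w}F(e^{-2w})\,d\theta$, where
\begin{align*}
F(\zeta)&=(1-\zeta)\,{}_2F_1(1-\nu,\ell+1;\ell+\nu+1;\zeta)\\
&=\frac{(\ell+\nu)!}{\ell!\,(\nu-1)!}\,(1-\zeta)\int_0^1t^\ell(1-t)^{\nu-1}
\bigl(1-t+t(1-\zeta)\bigr)^{\nu-1}dt .
\end{align*}
Expanding the last factor shows that $a_{n,\ell}$ is a combination, with positive
coefficients, of $A_1,\ldots,A_\nu$, where
\begin{align*}
A_k&=\frac1{2\pi}\int_{-\pi/2}^{\pi/2}\bigl[R(\cosh w)+(-1)^\ell R(-\cosh w)\bigr]
e^{-\ell w}(1-e^{-2w})^k\,d\theta\tag{2.4}\\
&=2^{1-n}\times\text{coefficient of $z^{n-1-\ell}$ in }
(1-z^2)^k\prod_{j=1}^{n-1}(1+2c_jz+z^2).\tag{2.5}
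\end{align*}

\section{Estimation of $R_n(x)$ on ellipses}
Let
\[
q=e^{-\ep},\qquad\beta=1-q^n,\qquad M=\beta/\ep,\qquad c(v)=2(q^{-v}-1)/\beta-1,
\tag{3.1}
\]
so that $c_j=c(j)$ and $c'(v)=2q^{-v}/M$. We assume that $M\ge2$. Then $\ep<1/2$, and in
any case $M<n$. Fix $\rho_1>0$ and put
\[
x=\cosh(\rho+i\theta),\qquad x_0=\cosh\rho,\qquad 0\le\rho\le\rho_1,\quad|\theta|\le\pi/2,
\tag{3.2}
\]
\[
L(y)=\log(2+1/y),\qquad r=\rho+M^{-1/2},\qquad\sigma=\sqrt{ML(r)} .
\tag{3.3}
\]
The letters $K$ and $\kappa$ denote positive constants, not always the same, that depend
only on $\rho_1$; so do the constants implied by $O$ and $\asymp$. The function $L$
decreases, while $yL(y)$ increases. In particular
\[
\sigma^2r^2=Mr^2L(r)\ge L(M^{-1/2})\to\infty\qquad\text{as }M\to\infty .
\tag{3.4}
\]
For complex $\xi$ and $0\le j\le n$ let $b_j(\xi)=\max(|\xi+c_j|,\,q^{-j}/M)$, and let
$R^*=b_1b_2\cdots b_{n-1}$, a majorant of $|R|$. The aim of this section is to show that
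\begin{align*}
R^*(x)&\le KR(x_0)\exp(-\kappa\sigma|\theta|),\tag{3.5}\\
R^*(-x)&\le KR(x_0)\exp\bigl(-\kappa\sigma|\theta|
-\kappa M\beta\,L(|\theta|+r+\sqrt\beta)\bigr).\tag{3.6}
\end{align*}

We compare $R^*$ with the potential $U(\xi)=\int_0^n\log|\xi+c(v)|\,dv$. Note that
$\xi+c(v)=2(q^{-v}-\tau)/\beta$, where $\tau=1+\beta(1-\xi)/2$. Define $v_0$ by
$|\tau|=q^{-v_0}$, with $v_0=-\infty$ if $\tau=0$. Then
\[
\left|\frac{d^2}{dv^2}\log|\xi+c(v)|\right|
\le\frac{\ep^2|\tau|q^{-v}}{(q^{-v}-|\tau|)^2}\le\frac1{(v-v_0)^2}.
\]
If $|j-v_0|\ge1$, then $|\xi+c_j|\ge2q^{-j}(1-q)/\beta\ge q^{-j}/M$. For such $j$ the
midpoint rule shows that the interval $|v-j|\le\frac12$ contributes
$\log b_j(\xi)+O((j-v_0)^{-2})$ to $U(\xi)$. For every $j$, each half of this interval
contributes $\frac12\log b_j(\xi)+O(1)$, because $c'(v)\asymp q^{-j}/M$ there. We use this
cruder estimate at $j=0$, at $j=n$, and for the at most two $j$ with $|j-v_0|<1$. It follows
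that, uniformly in $\xi$,
\[
\log R^*(\xi)=U(\xi)-\tfrac12\log\bigl(b_0(\xi)b_n(\xi)\bigr)+O(1).
\tag{3.7}
\]
At $\xi=x_0$ we have $x_0+c_j\ge2q^{-j}(1-q)/\beta$ for $j\ge1$, so $R^*(x_0)=R(x_0)$.

The ellipse (3.2) is at distance $x_0-1\asymp\rho^2$ from $[-1,1]$. Also $c_0=-1$ and
$c_n=2q^{-n}-1$. Hence
\[
b_0(x_0)b_n(x_0)\le Kr^2q^{-n},\qquad b_0(x)b_n(x)\ge\kappa r^2q^{-n},\qquad b_0(-x)\ge1 .
\]
Moreover $r^2q^{-n}\le K(1+M\beta)\,b_n(-x)$. For $\beta\ge\frac12$ this follows from
$b_n\ge q^{-n}/M$. For $\beta<\frac12$ we use in addition
$\rho^2/2\le|x-1|\le|x-c_n|+4\beta$. So (3.7) gives
\[
\frac{R^*(x)}{R(x_0)}\le Ke^{U(x)-U(x_0)},\qquad
\frac{R^*(-x)}{R(x_0)}\le K\sqrt{1+M\beta}\;e^{U(-x)-U(x_0)} .
\tag{3.8}
\]

For $-1<\xi<1$ the principal value integral for $U'$ is elementary:
\[
U'(\xi)=\frac M{2+\beta-\beta\xi}\,\log\frac{1+\beta+(1-\beta)\xi}{1-\xi}.
\tag{3.9}
\]
With $\gamma=(1-\beta)/(1+\beta)\le e^{-\beta}$, the logarithm equals
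$\log(1+\beta)+\sum_{k\ge1}(1-(-\gamma)^k)\xi^k/k$. Thus both factors in (3.9) have
nonnegative Taylor coefficients, and $U(\xi)=U(0)+\sum_{k\ge1}U_k\xi^k$ with $U_1>0$ and
\[
U_k\ge\frac M3\,\frac{1-(-\gamma)^{k-1}}{k(k-1)},\qquad k\ge2 .
\tag{3.10}
\]
Since $U$ is continuous at $1$, $\sum U_k<\infty$. Therefore
$U(\cos\varphi)=u_0+\sum_{m\ge1}u_m\cos m\varphi$, where
\[
u_m=2\sum_{k\ge m,\ k\equiv m\ ({\rm mod}\ 2)}U_k\,2^{-k}\binom k{(k+m)/2}.
\]
Keep only the $m^2$ terms with $m^2<k\le3m^2$. In these, Stirling's formula gives
$2^{-k}\binom k{(k+m)/2}\ge\kappa/m$, and so by (3.10)
\[
u_m\ge\frac{\kappa M}{m^3}\quad(m\text{ even}),\qquad
u_m\ge\frac{\kappa M\min(\beta m^2,1)}{m^3}\quad(m\text{ odd}).
\tag{3.11}
\]

To pass from the interval to the ellipse, let $c\ge-1$ and subtract from
$\log|\cosh(\rho+i\varphi)+c|$ the Poisson integral of $\log|\cos\varphi+c|$ at radius
$e^{-\rho}$. If $c=\cos a$, the difference is independent of $\varphi$, since
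$2(\cosh w+c)=e^w(1+e^{ia-w})(1+e^{-ia-w})$. If $c=\cosh a$, $a>0$, then
$2(\cosh w+c)=e^a(1+e^{w-a})(1+e^{-w-a})$, and the difference is a constant plus
\[
\frac12\log\frac{\cosh(\rho-a)+\cos\varphi}{\cosh(\rho+a)+\cos\varphi},
\]
which is largest at $\varphi=0$. Setting $c=c(v)$ and integrating over $v$, we obtain
\[
U(x_0)-U(\pm x)\ge\sum_{m\ge1}u_me^{-m\rho}\bigl(1-(\pm1)^m\cos m\theta\bigr).
\tag{3.12}
\]

All the terms in (3.12) are nonnegative. By (3.11), the even $m\le\max(2,1/(|\theta|+r))$
contribute at least $\kappa M\theta^2L(|\theta|+r)$. This is at least
$\kappa\sigma^2\theta^2$ when $|\theta|\le r$. When $|\theta|>r$ it is at least
$\kappa M|\theta|\,rL(2r)$, which is $\ge\kappa\sigma|\theta|$ by (3.4). In both cases the
contribution is at least $\kappa\sigma|\theta|-K$.

For the lower sign in (3.12), the odd $m\le\max(1,1/(|\theta|+r+\sqrt\beta))$ have
$\cos m\theta\ge0$ and $\beta m^2\le1$. They contribute at least
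$\kappa M\beta L(|\theta|+r+\sqrt\beta)$, and half of this absorbs the square root in
(3.8). This proves (3.5) and (3.6).

\section{A Gaussian limit}
Consider a sequence of triples $(q,n,\rho)$ with $M\to\infty$ and $0\le\rho\le\rho_1$, and
a sequence of signs. Constants may now depend on these sequences. Put
\[
\widetilde R(\xi)=(-1)^{n-1}R(-\xi),\qquad G=R\pm\widetilde R,\qquad
\Phi(w)=\log R(\cosh w).
\tag{4.1}
\]
We shall show that along a subsequence there are positive numbers $B$ and a constant
$\omega>0$ such that, with $\theta=y/\sigma$ in (3.2),
\[
B^{-1}G(x)\,e^{-i\Phi'(\rho)\theta}\to e^{-\omega y^2/2},\qquad
B^{-1}|G(x)|\le Ke^{-\kappa|y|}.
\tag{4.2}
\]
The limit holds for each fixed real $y$, and the bound for all $|y|\le\pi\sigma/2$.

For $j\le M$ we have $2j/M\le1+c_j\le4j/M$. For $j>M$ we have $1+c_j\ge q^{-j}$, because
$1-q^j\ge1-e^{-\beta}\ge\beta/2$. Since $\sum_{j=1}^{n-1}q^j\le M$, it follows that
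\[
x_0+c_j\ge\kappa r^2,\qquad \sum_{j=1}^{n-1}\frac1{x_0+c_j}\asymp\sigma^2 .
\tag{4.3}
\]
On a sufficiently small disc $|w-\rho|\le\kappa r$ we have
$|\cosh w-x_0|\le Kr|w-\rho|\le\frac12(x_0+c_j)$ for all $j\ge1$. So $\Phi$ is analytic
there, and $|\Phi(w)-\Phi(\rho)|\le Kr^2\sigma^2$. By Cauchy's estimates
$|\Phi''(\rho)|\le K\sigma^2$, and for fixed $y$
\[
\Phi(\rho+i\theta)=\Phi(\rho)+i\Phi'(\rho)\theta-\frac{\Phi''(\rho)}{2\sigma^2}\,y^2
+O\left(\frac{|y|^3}{\sigma r}\right).
\]
Pass to a subsequence on which $\Phi''(\rho)/\sigma^2\to\omega$. By (3.4),
\[
R(x)\,e^{-i\Phi'(\rho)\theta}/R(x_0)\to e^{-\omega y^2/2},
\tag{4.4}
\]
and (3.5) forces $\omega>0$. We may also assume that the sign in (4.1) is constant, and that
$\beta\sigma^2$ either tends to infinity or is bounded.

Suppose first that $\beta\sigma^2\to\infty$. For fixed $y$ we eventually have
$|\theta|\le r$. Then $M\beta L(|\theta|+r+\sqrt\beta)$ is at least $\kappa\beta\sigma^2$ if
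$\sqrt\beta\le r$, and at least $Mr^2L(3r)\ge\kappa\sigma^2r^2$ if $\sqrt\beta>r$. It
therefore tends to infinity, and $\widetilde R(x)/R(x_0)\to0$ by (3.6). So (4.2) holds with
$B=R(x_0)$, by (3.5), (3.6) and (4.4).

Suppose next that $\beta\sigma^2$ is bounded. Then $\beta\to0$, $n/M\to1$, and
$\beta/r^2\to0$ by (3.4). The identity
\[
1+c(v)=\frac{2v}n\cdot\frac{e^{\ep v}-1}{\ep v}\cdot\frac{-\log(1-\beta)}\beta
\]
shows that, for $0\le v\le n$,
\[
\frac{\beta v}n\le c(v)-\left(\frac{2v}n-1\right)\le K\beta ;
\tag{4.5}
\]
the first inequality holds for all $\beta$ and the second for $\beta\le\frac12$. Reversing
the order of the factors of $\widetilde R$, we get
\[
\widetilde R(\xi)=\prod_{j=1}^{n-1}(\xi+c_j-e_j),\qquad
\beta\le e_j:=c_j+c_{n-j}\le K\beta .
\tag{4.6}
\]
Put $\lambda=\sum e_j/(x_0+c_j)$. By (4.3), $\lambda\asymp\beta\sigma^2$, so $\lambda$ is
positive and bounded. For fixed $y$ we have $x-x_0=o(r^2)$ and $e_j=o(r^2)$, uniformly in
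$j$. Hence $\widetilde R(x)/R(x)=\exp(-\lambda(1+o(1)))$, and the limit in (4.2) holds with
\[
B=R(x_0)\,(1\pm e^{-\lambda}).
\]

For the upper sign the bound in (4.2) follows from (3.5) and (3.6). For the lower sign we
have to allow for $\lambda\to0$. Expanding (4.6) in the $e_j$ gives
\[
|R(x)-\widetilde R(x)|\le R^*(x)\left[\exp\Bigl(\sum_{j=1}^{n-1}\frac{e_j}{b_j(x)}\Bigr)-1\right].
\tag{4.7}
\]
Here $|x+c_j|\ge x_0-1$ if $c_j\le1$, and $|x+c_j|\ge1$ otherwise. Consequently
$b_j(x)\ge\kappa(r^2+|\operatorname{Re}x+c_j|)$. The $c_j$ are at least $2/M$ apart, and
eventually $n\le2M$, so
\[
\sum_{j=1}^{n-1}\frac{e_j}{b_j(x)}\le K\beta\sum_{0\le k\le2M}\frac1{r^2+k/M}
\le K\beta\sigma^2\le K\lambda .
\]
As $\lambda$ is bounded, the bracket in (4.7) is at most $K(1-e^{-\lambda})$. Together with
(3.5) this finishes the proof of (4.2).

\section{Proof of (1.7)}
By (2.1) it is enough to treat a positive integer $\nu$. Suppose that (1.7) fails. Then
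there is a sequence of triples $(q,n,\ell)$ with $a_{n,\ell}<0$ and $[n]\to\infty$. Since
$[n]<1/(1-q)$, we have $q\to1$ and $M=[n](1-q)/\ep\to\infty$. We may assume that
$\beta\to\beta_*\in[0,1]$. As in the study of high powers of a polynomial by Odlyzko and
Richmond [14], the extreme coefficients will be handled directly and the others by the saddle
point method.

Our first task is to find a constant $\rho_1$ such that eventually
\[
\ell<\Phi'(\rho_1)=S(\cosh\rho_1)\tanh\rho_1 .
\tag{5.1}
\]
For fixed $X>1$ the sum $S(X)$ differs from $\int_0^nX\,dv/(X+c(v))$ by at most $X/(X-1)$.
Hence
\[
\frac{S(X)}M\to h(X)=\int_{-1}^{c_*}\frac X{X+c}\;\frac{dc}{2+\beta_*(1+c)},\qquad
c_*=\frac{1+\beta_*}{1-\beta_*}\le\infty .
\tag{5.2}
\]
As $X\to\infty$, $h(X)$ tends to the total mass $H$ of the measure $dc/(2+\beta_*(1+c))$ on
$(-1,c_*)$.

Let $\beta_*>0$. Then $h(X)<H$ for some $X>1$. If $\beta_*=1$ this is clear, since
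$H=\infty$. If $\beta_*<1$, then $X(H-h(X))$ tends to the first moment of the measure, which
is positive by the first inequality in (4.5). Choose $\rho_1$ so that
$h(\cosh\rho_1)\tanh\rho_1>h(X)$. Since $\ell<S(X)$ by (2.3), we obtain (5.1).

Now let $\beta_*=0$, so that $n/M\to1$ and $H=1$. For $1\le k\le\nu$ and $|z|\le1/8$ split
the logarithm of the product in (2.5) into its even and odd parts:
\[
(1-z^2)^k\prod_{j=1}^{n-1}(1+2c_jz+z^2)=\exp\bigl(nf(z^2)+bz\,g(z^2)\bigr),\qquad
b=2\sum_{j=1}^{n-1}c_j .
\tag{5.3}
\]
The functions $f$ are uniformly bounded, $f(0)=0$, and
$f'(0)=(\sum(1-2c_j^2)-k)/n\to1/3$. The odd part would vanish if each $c_j$ were replaced by
$y_j$, so it is $O(n\beta)$ by (4.5). On the other hand $b\ge(n-1)\beta$. Thus $g$ is
uniformly bounded, with $g(0)=1$, and $\log g$ is analytic and bounded on a fixed disc. The
right side of (5.3) equals
\[
\sum_{j\ge0}\frac{(bz)^j}{j!}\exp\bigl(nf(\zeta)+j\log g(\zeta)\bigr),\qquad\zeta=z^2 .
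\tag{5.4}
\]

Write the exponent in (5.4) as $\sum_{m\ge1}t_m\zeta^m/m$ and its exponential as
$\sum_{m\ge0}d_m\zeta^m$. By Cauchy's estimates there are constants $\delta,J>0$ such that
eventually $t_1\ge n/4$ and $|t_m|\le t_1J^{m-1}$, for all $m$ and all $j\le\delta n$. We may
take $\delta\le1/(24J)$. Then $d_m\ge3Jd_{m-1}>0$ for $1\le m\le\delta n$, because by
induction
\[
m\,d_m=\sum_{p=1}^mt_pd_{m-p}\ge t_1d_{m-1}\Bigl(1-\sum_{p\ge2}3^{1-p}\Bigr)
\ge\frac n8\,d_{m-1}.
\]
So all the coefficients of (5.3) up to degree $\delta n$ are nonnegative. As
$a_{n,\ell}<0$, (2.5) shows that $\ell<(1-\delta)n$. Any $\rho_1$ with
$h(\cosh\rho_1)\tanh\rho_1>1-\delta$ now satisfies (5.1).

Since $\Phi'(0)=0$, (5.1) lets us choose $\rho\in[0,\rho_1]$ with $\Phi'(\rho)=\ell$. Take
the sign $(-1)^{n-1-\ell}$ in (4.1), so that $G(\xi)=R(\xi)+(-1)^\ell R(-\xi)$. Along a
subsequence, $\sigma\rho$ either tends to infinity or is bounded.

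If $\sigma\rho\to\infty$, we put $\theta=y/\sigma$ in (2.4) and note that
\[
\left|\frac{1-e^{-2w}}{1-e^{-2\rho}}-1\right|\le\frac{|\theta|}\rho=\frac{|y|}{\sigma\rho}.
\]
By (4.2) and dominated convergence, along a further subsequence,
\[
\frac{2\pi\sigma e^{\ell\rho}A_k}{B\,(1-e^{-2\rho})^k}\to
\int_{-\infty}^\infty e^{-\omega y^2/2}\,dy>0,\qquad k=1,\ldots,\nu .
\tag{5.5}
\]
This contradicts $a_{n,\ell}<0$.

If $\sigma\rho$ is bounded, then $\ell=\Phi'(\rho)\le K\rho\sigma^2\le K\sigma$ by (4.3). In
this case we apply section 4 with $\rho=0$ instead. This only increases $\sigma$, so we may
assume that $\ell/\sigma$ has a finite limit $\eta$. By orthogonality and Laplace's integral
for $C^\nu_\ell$ [15, (4.10.3)], $a_{n,\ell}$ is a positive multiple of
\[
\int_0^{\pi/2}\!\!\int_0^\pi G(\cos\theta)\,(\cos\theta+i\sin\theta\cos\varphi)^\ell
\sin^{2\nu}\theta\,\sin^{2\nu-1}\varphi\;d\varphi\,d\theta .
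\]
Put $\theta=y/\sigma$ and multiply by $\sigma^{2\nu+1}/B$. By (4.2) and dominated
convergence, the result tends along a subsequence to
\[
\int_0^\infty\!\!\int_0^\pi e^{-\omega y^2/2+i\eta y\cos\varphi}\,y^{2\nu}
\sin^{2\nu-1}\varphi\;d\varphi\,dy .
\tag{5.6}
\]
Up to a positive factor this is the Fourier transform of a Gaussian on
$\mathbb R^{2\nu+1}$, and so it is positive. We again have a contradiction, and (1.7) is
proved.

\section{Proof of (1.8)}
Fix $3<D<10$ and an integer $n_0>s_0(D)$. For $q$ near $1$ we have $[n_0]\ge s_0(D)$, and
(1.7) disposes of all $n\ge n_0$. It remains to show that each fixed $R_n$, $n\ge2$, is
$\nu$-positive for $q$ near $1$. Write $V=V_n$.

If $n-1-\ell$ is even, then $a_{n,\ell}$ is strictly positive at $q=1$, by (1.5) and (2.1),
and so it is positive nearby. If $n-1-\ell$ is odd, then $a_{n,\ell}$ vanishes at $q=1$, and
we need its derivative with respect to $\ep$. From (1.2),
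\[
c_j=y_j+\frac{n\ep}4\,(3+4y_j+y_j^2)+O(\ep^2).
\tag{6.1}
\]
Put $E=xV'-(n-1)V$. The sums $\sum_jy_j^kV/(x+y_j)$ for $k=0,1,2$ are $V'$, $-E$ and $xE$,
respectively. Hence
\[
R_n=V-n\ep E+\frac{n\ep}4\,(3V'+xE)+O(\ep^2),
\tag{6.2}
\]
and only $3V'+xE$ contributes to the derivatives in question. By (1.5) and (2.1) the
coefficients of $C^\nu_{n-2},C^\nu_{n-4},\ldots$ in $V'$ are strictly positive. So it
suffices to show that $E$ is $\nu$-positive.

Let $Z(x)=\prod_{j=0}^{n-1}(x-1+(2j+1)/n)$. Then $Z(x\pm1/n)=(x\pm1)V(x)$. With
$\partial=d/dx$ this says that $V=\sinh(\partial/n)Z$ and $xV=\cosh(\partial/n)Z$, whence
\[
E=(xV)'-nV=\sum_{k\ge1}\frac{2k}{(2k+1)!\,n^{2k}}\;Z^{(2k+1)} .
\tag{6.3}
\]
By the Sylvester--Kac determinant [12], $Z=P_n$, where
\[
P_0=1,\quad P_1=x,\quad P_{k+1}=xP_k-\lambda_kP_{k-1},\qquad
\lambda_k=\frac{k(n-k)}{n^2}\in\left[0,\tfrac14\right].
\]
It follows that $Z$ is $1$-positive. This is an instance of Askey's comparison of
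recurrences [2], and it can be seen directly. Since $P_n$ is affine in each $\lambda_k$, it
is a convex combination of the polynomials obtained by setting each $\lambda_k$ equal to $0$
or $\frac14$. Each of these is a product of polynomials $2^{-m}C^1_m$, and
$C^1_kC^1_m=\sum_{j=0}^{\min(k,m)}C^1_{k+m-2j}$.

Every derivative in (6.3) has order at least three, so $E$ is $4$-positive. As $\nu<7/2$, it
is $\nu$-positive. Thus $D(q)\ge D$ for $q$ near $1$.

In the opposite direction we use the ghost found in [4]. By (6.1),
\[
a_{3,0}=\frac1{D-1}+c_1c_2=\frac1{D-1}-\frac19-\frac23\,\ep+O(\ep^2),
\tag{6.4}
\]
which is negative for $D=10$ and small $\ep>0$. This proves (1.8), and with it (1.9).

For the normalization of [7], observe that $c_n\ge1$, so that $(x+c_n)R_n$ is $\nu$-positive
whenever $R_n$ is. For $n=3$ and $D=10$ its spin zero coefficient is
$(c_1+c_2+c_3)/9+c_1c_2c_3=-4\ep/27+O(\ep^2)$. Hence (1.7)--(1.9) hold in that case too.

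\section{Proof of (1.10)}
Let $2/3<q\le0.67$ and $n\ge2$, and put $\bar c_j=2q^{-j}-3$. Then
\[
c_j-\bar c_j=q^n(1+c_j)>0 .
\tag{7.1}
\]
For $j\ge2$ let $\bar p_j=1/\bar c_j$. Changing the notation of section 2, let $p_j=1/c_j$
for $2\le j<n$ and $p_j=0$ for $j\ge n$. In this section $K$ is absolute. We have
$0\le p_j\le\bar p_j\le\min(\frac34,Kq^j)$, and (7.1) gives
$\bar p_j-p_j\le2q^n\bar p_j$ for $j<n$. Therefore
\[
\sum_{j\ge2}(\bar p_j-p_j)\le Kq^n,\qquad c_1-\bar c_1\ge q^n/2 .
\tag{7.2}
\]

Now $R_n$ is a positive multiple of $(x+c_1)f_p(x)$, where
$f_p(x)=\prod_{j\ge2}(1+p_jx)=\sum f_kx^k$. We have $f_k\le f_1f_{k-1}\le Kf_{k-1}$, while
$c_1>\bar c_1$ and $\bar c_1\to0$ as $q\to2/3$. So for $q$ near $2/3$ we get
$f_{k-1}+c_1f_k\ge0$ for all $k\ge1$ and all $n$, and only $a_{n,0}$ can be negative.

Let $m(p)$ be the mean of $x$ for the probability density proportional to
$f_p(x)(1-x^2)^{(D-4)/2}$ on $(-1,1)$. Then $a_{n,0}$ has the sign of $c_1+m(p)$, and (1.10)
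says that $\bar c_1+m(\bar p)\ge0$. Letting $n\to\infty$ shows that (1.10) is necessary.

For the converse, note that $\partial m/\partial p_j$ is the covariance of $x$ and
$x/(1+p_jx)$. On the segment from $p$ to $\bar p$ the product $f$ stays between two positive
constants, so this covariance is at most $K/(D-1)$ in absolute value. By (7.2),
\[
c_1+m(p)\ge\bar c_1+m(\bar p)+q^n\left(\frac12-\frac K{D-1}\right).
\tag{7.3}
\]
Thus (1.10) is sufficient when $D\ge D_1=2K+1$. Finally, at $q=2/3$ and $D=D_1$ we have
$\bar c_1=0$ and $m(\bar p)>0$, since $f_{\bar p}$ is increasing. So for $q$ near $2/3$
condition (1.10) holds at $D=D_1$, and by (2.1) there are no ghosts for any $D\le D_1$. This
establishes the criterion in all dimensions.

\end{document}
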